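\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\cal R}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Exact Spectrum of the Scalar Metric Perturbations in Warm Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The linear Langevin equations for the inflaton, the radiation and the metric
are solved on power-law backgrounds, with a friction $\Upsilon\propto T^c$
and no slow-roll expansion. The thermal spectrum of the metric fluctuations is
obtained for every $Q=\Upsilon/3H$ as a convergent series of explicit
non-negative terms. For $c=-1$ in the de Sitter limit it reduces to integrals
of elementary functions. The leading behavior at large $Q$ is derived together
with its coefficient, and it has three regimes. In the de Sitter limit the
growth factor scales as $Q^{3c}$ only for $c>-1/2$. It scales as $Q^{-3/2}$
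for $-5/4<c<-1/2$, and as $Q^{-13/2-4c}$ for $c<-5/4$, where sound waves
dominate.
\end{abstract}
\maketitle
\noindent PACS number(s): 98.80.Cq, 05.40.-a, 98.70.Vc

\section{Introduction}

In warm inflation the inflaton feeds a thermal bath while the universe
accelerates, and the noise that accompanies this friction seeds the
cosmological structures \cite{berera}. The basic prediction of the scenario is
the spectrum of the scalar metric perturbations far outside the horizon.
Bellini \cite{bellini} studied it by letting the Hubble and friction
parameters fluctuate with the inflaton. He expressed the infrared variance of
the metric through mode functions and parametrized its spectrum by an
amplitude and an index, which were left undetermined. The radiation had no
perturbations of its own in that treatment.

Much has been learned since then. When the friction does not depend on the
temperature, the spectrum is known analytically at leading order in slow roll
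\cite{hall,ramos}. For $\Upsilon\propto T^c$ the inflaton and radiation
perturbations are coupled, and that result is multiplied by a growth factor
$G(Q)$. Graham and Moss \cite{gm} discovered this effect. They matched
asymptotic expansions of a reduced system without metric perturbations, found
$G\propto Q^{3c}$ at large $Q$ for $c>-3/4$, and treated $c=-1$ numerically.
The complete stochastic equations were given in Ref.~\cite{bbmr}. For $c=3$,
Mirbabayi and Gruzinov \cite{mg} wrote the spectrum as the integral of a
squared Green function. They identified the slow and sound modes by the WKB
method and evaluated the integral numerically.

At present the spectrum is computed by numerical integration
\cite{ball,codes,wi2}, and $G$ is represented by fits. The most recent of
these works \cite{wi2} notes the absence of a closed form for $G$. I know of
no exact solution with $c\neq0$, even at leading order in slow roll, and of no
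warm counterpart of the exact spectrum of cold power-law inflation \cite{ls}.

In this work I give such a solution, with the metric perturbations retained
and for any constant $\eps=-\dot H/H^2<1$. The key observation is that the
response of the final curvature perturbation to the noise is an entire
function of $k/aH$ of exponential type. Its Taylor coefficients are explicit,
and they determine the integral of its square without any matching between
scales. Section II reduces the equations and constructs this function.
Section III gives the spectrum for arbitrary friction, eqs.~(\ref{P}) and
(\ref{main}). Section IV derives the three laws of strong friction,
eqs.~(\ref{I1}), (\ref{I2}) and (\ref{I3}). Section V collects the results and
their limitations.

\section{Formalism}

I set $8\pi G_N=1$. The radiation is a perfect fluid with density
$\rho_r\propto T^4$, pressure $\rho_r/3$ and velocity $u^\mu$. The Einstein
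equations are supplemented by \cite{bbmr,mg}
\begin{equation}
\Box\phi-V_{,\phi}=\Upsilon u^\mu\partial_\mu\phi-\xi,\qquad
\nabla_\mu T_r^{\mu\nu}=-(\Upsilon u^\mu\partial_\mu\phi-\xi)\,\partial^\nu\phi .
\end{equation}
The noise is classical and white,
\begin{equation}\label{noise}
\langle\xi_{\bf k}(t)\xi_{{\bf k}'}(t')\rangle
=2\Upsilon Ta^{-3}(2\pi)^3\delta({\bf k}+{\bf k}')\,\delta(t-t').
\end{equation}

\subsection{Dynamics of the background}

Consider scaling solutions \cite{scaling}, on which $\eps$ and
$\gamma=\Upsilon/H=3Q$ are constant. Define
\begin{equation}
w=1-\frac\eps2,\quad \lambda=1-\eps,\quad \nu=\frac{3w}{2\lambda},\quad
\eps_\phi=\frac{3w\eps}{3w+\gamma},\quad \eps_r=\frac{\gamma\eps}{3w+\gamma},
\end{equation}
so that $\eps_\phi+\eps_r=\eps$ and $\gamma\eps_\phi=3w\eps_r$. Substitution
shows that
\begin{equation}\label{bg}
H\propto a^{-\eps},\quad \dot\phi=\sqrt{2\eps_\phi}\,H,\quad
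\rho_r=\tfrac32\eps_rH^2,\quad V=\left(3-\eps_\phi-\tfrac32\eps_r\right)H^2
\end{equation}
solves the homogeneous equations exactly. The corresponding model is
\begin{equation}
V=V_0e^{-2\beta\phi},\qquad
\Upsilon=\Upsilon_0T^ce^{-(1-c/2)\beta\phi},\qquad
\beta=\eps/\sqrt{2\eps_\phi}.
\end{equation}
On this solution $\Upsilon\dot\phi^2=4wH\rho_r$,
$V_{,\phi}=-(3+\gamma-\eps)H\dot\phi$ and
$V_{,\phi\phi}=2\eps(3+\gamma-\eps)H^2$. Throughout I assume
\begin{equation}\label{range}
0\le\eps<1,\qquad \gamma>0,\qquad 2\eps-4<c<4 .
\end{equation}
The value $\eps=0$ stands for the de Sitter limit of the perturbation
equations. They then become the equations used at leading order in slow roll
for an arbitrary potential, with $c=\partial\ln\Upsilon/\partial\ln T$.

\subsection{First-order dynamics of the perturbations}

On flat slices, let $\alpha$ be the perturbation of the lapse, $-\kappa$ that
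of the expansion, and $\Psi$ the momentum potential of the radiation. With
$\Pi=\delta\dot\phi-\alpha\dot\phi$, the linear equations are
(Ref.~\cite{wi2}, second paper, eqs.~(7)--(10))
\begin{gather}
\dot\Pi-\alpha\ddot\phi+(3H+\Upsilon)\Pi
+\Big(\frac{k^2}{a^2}+V_{,\phi\phi}\Big)\delta\phi
+\dot\phi\,(\delta\Upsilon-\kappa)=\xi,\nonumber\\
\delta\dot\rho_r-\alpha\dot\rho_r+4H\delta\rho_r-\frac43\rho_r\kappa
-\frac{k^2}{a^2}\Psi=\dot\phi^2\delta\Upsilon+2\Upsilon\dot\phi\,\Pi-\dot\phi\,\xi,
\nonumber\\
\dot\Psi+3H\Psi+\frac13\delta\rho_r+\frac43\rho_r\alpha
=-\Upsilon\dot\phi\,\delta\phi,\label{lin}\\
2H\alpha=\dot\phi\,\delta\phi-\Psi,\qquad
2H\kappa=-\dot\phi\,\Pi-V_{,\phi}\delta\phi-\delta\rho_r .\nonumber
\end{gather}
Introduce the variables $\R_\phi,\R_r,X,\Theta$ and the noise $\eta$ by
\begin{equation}
\delta\phi=\frac{\dot\phi}{H}\R_\phi,\quad
\Psi=-\frac{4\rho_r}{3H}\R_r,\quad
\Pi=\dot\phi\,(X-\eps\R_\phi),\quad
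\delta\rho_r=4\rho_r\Big(\Theta-\frac\eps2\R_\phi\Big),\quad
\xi=\Upsilon\dot\phi\,\eta .
\end{equation}
Then $\delta\Upsilon=\Upsilon(c\Theta-\eps\R_\phi)$, and the constraints give
\begin{equation}
\alpha=\eps_\phi\R_\phi+\eps_r\R_r=\eps\R,\qquad
\kappa/H=3\eps\R_\phi-\eps_\phi X-3\eps_r\Theta,
\end{equation}
where $\R$ is the comoving curvature perturbation.

Let a prime denote $d/dN$ with $N=\ln a$, and put $p=k/aH$,
${\bf q}=(\R_\phi,\R_r)^T$ and ${\bf y}=(X,\Theta)^T$. In the first two
equations (\ref{lin}) all the terms in $\R_\phi$ cancel, except the gradient.
The definition of $\Pi$ and the momentum equation give ${\bf q}'$. The result
is
\begin{equation}\label{sys}
{\bf q}'={\bf y}-L{\bf q},\qquad
{\bf y}'=-M{\bf y}-p^2S{\bf q}+{\bf e}\,\eta,\qquad p'=-\lambda p,
\end{equation}
with the constant coefficients
\begin{gather}
L=\begin{pmatrix}\eps_r&-\eps_r\\-\ell&\ell\end{pmatrix},\quad
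M=\begin{pmatrix}A&B\\-C&E\end{pmatrix},\quad
S=\begin{pmatrix}1&0\\0&1/3\end{pmatrix},\quad
{\bf e}=\begin{pmatrix}\gamma\\-w\end{pmatrix},\quad
\ell=3-\eps-\eps_r,\nonumber\\
A=3+\gamma-2\eps+\eps_\phi,\quad B=c\gamma+3\eps_r,\quad
C=1+w-\frac{\eps_\phi}3,\quad E=(4-c)w+\eps_r .\label{mat}
\end{gather}
The eigenvalues of $L$ are $0$ and $3-\eps$. Those of $M$ have positive real
parts in the range (\ref{range}), because $A+E>0$ and
\begin{equation}\label{det}
\det M=\gamma(4w+c+\eps_r)+(4-c)w(3-2\eps+\eps_\phi)
+\eps_r[6-2\eps+(3-c)w]>0 .
\end{equation}
Since $TH^3/\dot\phi^2\propto H^{3/2}$, eq.~(\ref{noise}) becomes
\begin{equation}\label{eta}
\langle\eta_{\bf k}(N_1)\eta_{{\bf k}'}(N_2)\rangle
=\frac{2p^{2\nu}}{\gamma k^3}\Big(\frac{TH^3}{\dot\phi^2}\Big)_*
(2\pi)^3\delta({\bf k}+{\bf k}')\,\delta(N_1-N_2),
\end{equation}
where the star means evaluation at $p=1$.

\subsection{Response to the noise}

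Write $\partial=-d/dN=\lambda p\,d/dp$. Let the row vectors $b=(b_1,b_2)$ and
$u=(u_1,u_2)$ solve the adjoint system
\begin{equation}\label{adj}
\partial b=-bL-p^2uS,\qquad \partial u=b-uM .
\end{equation}
Then eq.~(\ref{sys}) gives
\begin{equation}\label{cons}
(b\,{\bf q}+u\,{\bf y})'=g(p)\,\eta,\qquad g=u\,{\bf e}=\gamma u_1-wu_2 .
\end{equation}
I choose the solution regular at $p=0$, $b=\sum b^{(n)}p^{2n}$ and
$u=\sum u^{(n)}p^{2n}$. With $s_n=2\lambda n$ it is fixed by
\begin{equation}\label{rec}
b^{(0)}=\frac{(\ell,\eps_r)}{3-\eps},\qquad u^{(n)}(s_n+M)=b^{(n)},\qquad
b^{(n)}(s_n+L)=-u^{(n-1)}S .
\end{equation}
Hence $g=\sum g_np^{2n}$, where
\begin{equation}\label{gn}
g_n=(-1)^n\,b^{(0)}M^{-1}\prod_{j=1}^n\left[S(s_j+L)^{-1}(s_j+M)^{-1}\right]{\bf e}
\end{equation}
and $j$ increases from left to right. Each $g_n$ is a rational function of
$\gamma$, $c$ and $\eps$.

In what follows $K$ denotes a positive constant that may change from line to
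line. The $j$-th factor in eq.~(\ref{gn}) has norm at most $s_j^{-2}(1+K/j)$.
Therefore $|g_n|\le K(n+1)^K(2\lambda)^{-2n}/n!^2$, and $g(\lambda x)$ is an
even entire function of $x$ of exponential type at most one.

At large $p$ I use a standard decoupling step \cite{eastham}. Suppose that
$\partial{\bf x}=({\cal N}+{\cal M}){\bf x}$, with ${\cal N}$ block diagonal
and ${\cal M}={\cal M}_{\rm diag}+{\cal M}_{\rm off}$ bounded. Suppose also
that $[{\cal N},{\cal T}]=-{\cal M}_{\rm off}$ has a solution with
${\cal T},\partial{\cal T}=O(1/p)$. Because
$({\cal N}+{\cal M})(1+{\cal T})=(1+{\cal T}){\cal N}+{\cal M}_{\rm diag}
+{\cal M}{\cal T}$, the substitution ${\bf x}=(1+{\cal T})\tilde{\bf x}$ gives
\begin{equation}\label{dec}
\partial\tilde{\bf x}=\left[{\cal N}+{\cal M}_{\rm diag}+O(1/p)\right]\tilde{\bf x}.
\end{equation}

Put $\omega=p/\sqrt3$ and take as variables $u_1\mp ib_1/p$ and
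$u_2\mp ib_2/\omega$. Then ${\cal N}={\rm diag}(\pm ip,\pm i\omega)$, whose
eigenvalues are separated by multiples of $p$, and ${\cal M}$ is constant. Its
diagonal entries are $-(A+\eps_r+\lambda)/2=-2w-\gamma/2$ and $-\sigma$, where
\begin{equation}
\sigma=(E+\ell+\lambda)/2=(8-c)w/2 .
\end{equation}
The error in eq.~(\ref{dec}) is integrable in $\ln p$. Gronwall's inequality
thus gives, at fixed $\gamma$,
\begin{equation}\label{uv}
g=O(p^{-\sigma_1/\lambda}),\qquad
\sigma_1=\min(2w+\gamma/2,\ \sigma)>\tfrac32w=\nu\lambda .
\end{equation}

\section{The metric fluctuations in the infrared sector}

Start a mode from zero at $p=p_i$. At $p=0$ the matrix of the system
(\ref{sys}) has one zero eigenvalue and three with negative real part. Both
$p^2$ and $p^{2\nu}$ are integrable as $N\to\infty$, so the second moments
stay bounded. The equation for ${\bf y}$ then shows that ${\bf y}\to0$ in mean
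square. The same holds for $\R_r-\R_\phi$, since
$(\R_r-\R_\phi)'=\Theta-X-(3-\eps)(\R_r-\R_\phi)$.

The entries of $b^{(0)}$ add up to one. Hence $\R$ and
$b\,{\bf q}+u\,{\bf y}$ have the same limit, which is $\int g\,\eta\,dN$ by
eq.~(\ref{cons}). The bound (\ref{uv}) allows $p_i\to\infty$. The spectrum
per unit $\ln k$ is therefore
\begin{equation}\label{P}
{\cal P}_\R(k)=\Big(\frac{TH^3}{\dot\phi^2}\Big)_*\frac{I}{\pi^2\lambda\gamma},
\qquad I(\gamma,c,\eps)=\int_0^\infty g(p)^2\,p^{2\nu-1}dp .
\end{equation}
It is a pure power law, with $n_s-1=-3\eps/(2\lambda)$.

If the spatial metric is written as $a^2(1+h)\,d\vec x^{\,2}$, as in
Ref.~\cite{bellini}, then $h=-2\R$ on comoving slices and
${\cal P}_h=4{\cal P}_\R$. The Newtonian potential obeys
$\Phi'+(1+\eps)\Phi=\eps\R$, so
${\cal P}_\Phi=\eps^2{\cal P}_\R/(1+\eps)^2$. The growth factor of the thermal
spectrum at leading order in slow roll is $G=I(\gamma,c,0)/I(\gamma,0,0)$.

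\subsection{The amplitude for arbitrary friction}

The Taylor series of $g$ cannot be integrated term by term. I use instead the
Paley--Wiener theorem for the Hankel transform \cite{pw}. It states that, for
$\nu\ge1/2$, an even entire function $f$ of exponential type at most one with
$\int_0^\infty|f|^2x^{2\nu-1}dx<\infty$ has the form
\begin{equation}\label{hankel}
f(x)=\int_0^1\hat f(r)\frac{J_{\nu-1}(xr)}{(xr)^{\nu-1}}\,r^{2\nu-1}dr,\qquad
\int_0^1|\hat f|^2r^{2\nu-1}dr=\int_0^\infty|f|^2x^{2\nu-1}dx .
\end{equation}
By Sec.~II\,C it applies to $f(x)=g(\lambda x)$. Physically, $r$ is the
distance from the source in units of the event horizon, and the bounded
support expresses causality.

Expanding the Bessel function gives all the moments of $\hat f$:
\begin{equation}\label{mom}
\int_0^1\hat f\,r^{2n}\,r^{2\nu-1}dr
=(-1)^n2^{\nu-1}n!\,\Gamma(\nu+n)\,(2\lambda)^{2n}g_n .
\end{equation}
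The Jacobi polynomials \cite{dlmf}
\begin{equation}
R_m(r)=P_m^{(\nu-1,0)}(1-2r^2)
=\sum_{n=0}^m\frac{(-1)^n\,\Gamma(\nu+m+n)}{n!\,(m-n)!\,\Gamma(\nu+n)}\,r^{2n}
\end{equation}
are a complete orthogonal system in $L^2([0,1],r^{2\nu-1}dr)$, with squared
norms $1/(4m+2\nu)$. By eq.~(\ref{mom}), the scalar product of $\hat f$ with
$R_m$ is a finite sum. Parseval's identity now gives the main result, valid
in the whole range (\ref{range}):
\begin{equation}\label{main}
\boxed{\;I=\frac{(2\lambda)^{2\nu}}{2}\sum_{m=0}^\infty(2m+\nu)
\left[\sum_{n=0}^m\frac{\Gamma(\nu+m+n)}{(m-n)!}\,(2\lambda)^{2n}g_n\right]^2\;}
\end{equation}
with $g_n$ given by eq.~(\ref{gn}). Every partial sum is a lower bound on $I$.

The remainder can also be bounded. The $R_m$ are eigenfunctions of
$-r^{1-2\nu}\frac{d}{dr}r^{2\nu-1}(1-r^2)\frac{d}{dr}$ with eigenvalues
$x_m^2=4m(m+\nu)$. Split $f=f_<+f_>$ at $x=x_{m_0}$. Let $d_m$ be the
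normalized Jacobi coefficients of the Hankel transform $\hat f_<$, which is
smooth. Bessel's inequality for the quadratic form of this operator, followed
by the Plancherel identity, gives
\[
\sum_m x_m^2d_m^2\le\int_0^1(1-r^2)\Big(\frac{d\hat f_<}{dr}\Big)^2r^{2\nu-1}dr
\le\int_0^\infty x^2f_<^2\,x^{2\nu-1}dx .
\]
The part $f_>$ contributes no more than its own norm. Thus the terms with
$m\ge m_0$ in eq.~(\ref{main}) add up to at most
\begin{equation}\label{rem}
2\int_0^\infty\min\Big(1,\frac{p^2}{\lambda^2x_{m_0}^2}\Big)g^2p^{2\nu-1}dp .
\end{equation}
By eq.~(\ref{uv}), this is $O(m_0^{-2\delta})$ for every
$\delta<\min(1,\sigma_1/\lambda-\nu)$.

The derivation of eq.~(\ref{main}) holds for any constant vector ${\bf e}$.
The choice ${\bf e}=(\gamma,0)^T$ at $\eps=0$ covers the many works that omit
the noise from the radiation equation.

\subsection{Closed forms in the de Sitter limit}

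For $\eps=0$ one has $\nu=3/2$, and eq.~(\ref{hankel}) is a sine transform:
\begin{equation}\label{sine}
p\,g(p)=\int_0^1\psi(r)\sin(pr)\,dr,\qquad I=\frac\pi2\int_0^1\psi^2dr .
\end{equation}
Put $s=2n$ and $(A_n,E_n)=(-1)^n(2n+1)!\,u^{(n)}$. The function $\psi$ is
determined by its moments $\int_0^1\psi\,r^{s+1}dr=\gamma A_n-E_n$. The
recursion (\ref{rec}) reads
\begin{align}
(s+3+\gamma)A_n-2E_n&=(s+1)\Big(A_{n-1}+\frac{E_{n-1}}{s+3}\Big)+\delta_{n0},
\label{r1}\\
c\gamma A_n+(s+4-c)E_n&=\frac{s(s+1)}{3(s+3)}E_{n-1},\label{r2}
\end{align}
with $A_{-1}=E_{-1}=0$. For $c=0$ one finds $E_n=0$ and
$g=\frac{\gamma}{3+\gamma}\,{}_0F_1(;\frac{5+\gamma}2;-\frac{p^2}4)$. This is
the known Bessel kernel \cite{gm,ramos}.

The case $c=-1$, which occurs in high-temperature models \cite{gm}, is also
solvable for every $\gamma$. Set $E_n=m_n/(s+3)$. Equation (\ref{r2}) gives
$\gamma A_n=[(s+5)m_n-s\,m_{n-1}/3]/(s+3)$, and eq.~(\ref{r1}) becomes
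\begin{equation}\label{r3}
3(s+5+\gamma)m_n-(4s+9+\gamma)m_{n-1}+(s-2)m_{n-2}=3\gamma\,\delta_{n0}.
\end{equation}
Its solution is $m_n=\int_0^1m(r)\,r^{s+1}dr$ for $n\ge0$, where
\begin{equation}
m(r)=\frac{3\gamma}{5+\gamma}\,
\frac{\Gamma(\frac{7+\gamma}2)}{\Gamma(\frac52)\Gamma(1+\frac\gamma2)}\,
z^{3/2}(1-z)^{\gamma/2},\qquad z=\max\Big(0,\frac{3r^2-1}2\Big).
\end{equation}
Indeed, $m_0=\gamma/(5+\gamma)$. For $n\ge1$, eq.~(\ref{r3}) says that the
derivative of $r^{s-2}(1-r^2)(1-3r^2)m(r)$ integrates to zero. The moments of
$\psi$ are $m_n-m_{n-1}/3+(m_n+m_{n-1})/(s+3)$, in which $m_{-1}$ cancels for
$n=0$. They are the moments of the bracket in
\begin{equation}\label{cm1}
I(\gamma,-1,0)=\frac\pi2\int_0^1\left[\Big(1-\frac1{3r^2}\Big)m(r)
+r\int_r^1\Big(\frac1{y^2}+\frac1{y^4}\Big)m(y)\,dy\right]^2dr ,
\end{equation}
which is therefore the exact amplitude for $\Upsilon\propto1/T$.

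For $c=3$ the results can be compared with the numerical values of
$F_2=I/\gamma^2$ published in Ref.~\cite{mg}. As $\gamma\to0$, one has
$A_n\to1/(s+3)$ and $-E_n/\gamma\to e_n$, with
$(s+3)e_n-s\,e_{n-1}/3=3/(s+1)$. The $e_n$ are the moments of
$e(r)=9r-9\sqrt z$, because this function vanishes at $r=0,1$ and obeys
$(\frac13-r^2)\,de/dr+re=3$. The limit commutes with the integral, since the
argument for eq.~(\ref{uv}), applied to $(b_1,u_1,b_2/\gamma,u_2/\gamma)$,
gives $g/\gamma=O(p^{-2})$ uniformly. Hence
\begin{equation}
F_2(0)=\frac\pi2\int_0^1(10r-9\sqrt z)^2dr=\frac\pi6\,(27\sqrt3-20)\simeq14.01 ,
\end{equation}
within one percent of their value $13.9$. At $\gamma=3/2$ the first four
partial sums of eq.~(\ref{main}), evaluated by hand, give the lower bounds
$0.41$, $2.22$, $4.51$ and $5.47$. Their value is $F_2\simeq5.8$.

\section{The limit of strong friction}

Now let $\gamma\to\infty$ at fixed $c$ and $\eps$. In this section all
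constants and $O$ symbols are uniform in $\gamma$. Define
\begin{equation}
\mu=4+c-\eps,\qquad \Lambda=c(3-2\eps)-\eps,\qquad \Sigma_0=(4+2c)w .
\end{equation}

\subsection{The response at fixed wavenumber}

Here $\eps_\phi=O(1/\gamma)$ and $\det M=\mu\gamma+O(1)$, with $\mu>0$. Thus
$\det(s+M)\ge(s+1)(s+\gamma)/K$ for $s\ge0$. By eq.~(\ref{rec}), $b^{(n)}$,
$\gamma u_1^{(n)}$ and $u_2^{(n)}$ are bounded by $K^{n+1}/n!^2$. The limit of
$(b,\gamma u_1,u_2)$ can then be taken term by term, uniformly on bounded
intervals of $p$.

In the limit $u_1=0$ and $\ell=3-2\eps$. With $s=s_n$, the recursion becomes
\begin{equation}
\ell b_2^{(n)}=(s+\eps)b_1^{(n)},\quad
s\big(b_1^{(n)}+b_2^{(n)}\big)=-\tfrac13u_2^{(n-1)},\quad
u_2^{(n)}=\frac{b_2^{(n)}-cb_1^{(n)}}{s+\mu},\quad g_n=b_1^{(n)}+u_2^{(n)} .
\end{equation}
Elimination gives $g_0=4w/\mu$ and
$g_{n+1}/g_n=-(s_n-\Lambda)/[3s_{n+1}(s_n+3-\eps)(s_{n+1}+\mu)]$. Therefore
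$g$ tends to
\begin{equation}\label{ginf}
g_\infty=\frac{4w}\mu\,
{}_1F_2\Big(\beta_0;\beta_1,\beta_2;-\frac{p^2}{12\lambda^2}\Big),\qquad
\beta_0=-\frac\Lambda{2\lambda},\quad\beta_1=\frac{3-\eps}{2\lambda},\quad
\beta_2=1+\frac\mu{2\lambda}.
\end{equation}
A third-order hypergeometric equation also governs the reduced system of
Ref.~\cite{gm}. The large-argument expansion of ${}_1F_2$
(Ref.~\cite{dlmf}, Sec.~16.11) gives
\begin{equation}\label{gas}
g_\infty={\cal A}\,p^{\Lambda/\lambda}\left[1+O(p^{-2})\right]
+{\cal B}\,p^{-\Sigma_0/\lambda}
\left[\cos(\omega/\lambda+{\rm const})+O(1/p)\right],
\end{equation}
where
\begin{equation}\label{AB}
{\cal A}=\frac{4w}\mu\,
\frac{\Gamma(\beta_1)\Gamma(\beta_2)\,(12\lambda^2)^{\beta_0}}
{\Gamma(\beta_1-\beta_0)\Gamma(\beta_2-\beta_0)},\qquad
{\cal B}=\frac{4w}\mu\,
\frac{\Gamma(\beta_1)\Gamma(\beta_2)\,(12\lambda^2)^{\Sigma_0/2\lambda}}
{\sqrt\pi\,\Gamma(\beta_0)} .
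\end{equation}
The two terms correspond to the slow mode and to the sound mode. The first
power is square integrable at infinity, with the weight of eq.~(\ref{P}), for
\begin{equation}
c<c_*=-\frac{6-7\eps}{12-8\eps},
\end{equation}
and the second for $c>-5/4$. Note that $c_*\ge-1/2$. To obtain $I$ one needs
estimates that remain valid when $p$ grows with $\gamma$.

\subsection{Uniform estimates}

Take $p\ge p_0$ and $\gamma\ge\gamma_0$, with $p_0$ and $\gamma_0$ large and
fixed. Put $\varrho=(\gamma^2+p^2)^{1/2}$, $U=(b_1,\varrho u_1)^T$ and
$Z=u_2-ib_2/\omega$. The system (\ref{adj}) is exactly
\begin{align}
\partial U&=(F+P_0)U+\re({\bf f}Z),\nonumber\\
\partial Z&=(i\omega-\sigma)Z-\tfrac12(E-\ell-\lambda)\bar Z
-\frac B\varrho U_2-\frac{i\eps_r}\omega U_1,
\end{align}
where $P_0={\rm diag}(-\eps_r,\ \gamma-A+\lambda p^2/\varrho^2)$ is bounded,
${\bf f}=(i\ell\omega,\ C\varrho)^T$, and
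\begin{equation}
F=\begin{pmatrix}0&-p^2/\varrho\\ \varrho&-\gamma\end{pmatrix},\qquad
(i\omega-F)^{-1}=\frac1{\omega(2\omega+i\gamma)}
\begin{pmatrix}i\omega+\gamma&-p^2/\varrho\\ \varrho&i\omega\end{pmatrix}.
\end{equation}
This resolvent and its $\partial$ derivatives are $O(1/p)$. The large coupling
${\bf f}$ is removed by $U=\tilde U+\re(vZ)$, with the bounded vector
\begin{equation}
v=(i\omega-F)^{-1}{\bf f}=\frac1{2\omega+i\gamma}
\begin{pmatrix}i\ell\gamma-(\ell+3C)\omega\\ i(\ell+C)\varrho\end{pmatrix}.
\end{equation}

The matrix of the system for $(\tilde U,Z,\bar Z)$ is
${\rm diag}(F,i\omega,-i\omega)$ plus a bounded matrix with bounded
$\partial$ derivative. The resolvent bound shows that the step (\ref{dec})
applies uniformly in $\gamma$. It produces a real vector
$W=\tilde U+O(\Omega/p)$ and a complex amplitude $Y=Z+O(\Omega/p)$, where
$\Omega=\|W\|+|Y|$ and the norm is chosen below. They obey
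\begin{align}
\partial W&=(F+P)W+O(\Omega/p),\qquad
P=P_0+\frac B\varrho\,(\re v)\,(0,\,1),\label{W}\\
\partial Y&=\Big(i\omega-\sigma-\frac{Bv_2}{2\varrho}\Big)Y+O(\Omega/p).\label{Y}
\end{align}
Let $x=4\omega^2/\gamma^2$. Since $B=c\gamma+O(1)$ and
$\ell+C=5w+O(1/\gamma)$, it follows that
\begin{gather}
\big|\,\partial|Y|+\Sigma|Y|\,\big|\le K\Omega/p,\qquad
\Sigma(p)=\sigma+\frac{5cw}{2(1+x)},\label{Yb}\\
g=\frac\gamma\varrho W_2+w\re\Big(\frac{4i-\sqrt x}{i+\sqrt x}\,Y\Big)
+O(\Omega/p).\label{gWY}
\end{gather}
The rate $\Sigma$ runs monotonically from $\Sigma_0$ at $x=0$ to $\sigma$ at
$x=\infty$. I write $\Sigma_m=\min(\Sigma_0,\sigma)$.

To control $W$, set
\[
D=W_1-\frac\gamma\varrho W_2,\qquad
\|W\|^2=W_1^2+D^2+\frac{2p^2}{\varrho^2}W_2^2,\qquad
\chi=\frac{\gamma p^2}{\varrho^2}.
\]
This norm is uniformly equivalent to the Euclidean one, and
$\|W\|^2\le3(D^2+W_2^2)$. The matrix $F$ contributes exactly $-2{\cal D}$ to
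$\partial\|W\|^2$, where
\[
{\cal D}=\gamma D^2+\chi W_2^2\ \ge\ \chi\|W\|^2/3 .
\]
The matrix $P$ and the variation of the coefficients of the norm contribute a
quadratic form with bounded coefficients. The first row of $P$ is
$(-\eps,\ c(3-2\eps))+O(1/\gamma+p^2/\varrho^2)$. Evaluating the form on the
line $D=0$, one finds that in general it is at most
\[
\left[2\Lambda+K\Big(\frac1\gamma+\frac{p^2}{\varrho^2}\Big)\right]\|W\|^2
+K|D|\,\|W\| .
\]
Now $K|D|\,\|W\|\le{\cal D}+K^2\|W\|^2/4\gamma$. Moreover
$1/\gamma+p^2/\varrho^2=\chi\,(p^{-2}+\gamma^{-2}+\gamma^{-1})$ is an
arbitrarily small multiple of $\chi$ when $p_0$ and $\gamma_0$ are large.
Hence
\begin{equation}\label{Wb}
\partial\|W\|\le(\Lambda-\chi/8)\|W\|+K\Omega/p .
\end{equation}
Adding eqs.~(\ref{Yb}) and (\ref{Wb}) and using Gronwall's inequality gives,
for $p\ge p_1\ge p_0$,
\begin{equation}\label{gron}
\Omega(p)\le K\,\Omega(p_1)\exp\int_{p_1}^p
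\max\left(\Lambda-\chi/8,\,-\Sigma\right)\frac{d\tilde p}{\lambda\tilde p}.
\end{equation}
By Sec.~IV\,A, $\Omega(p_0)\le K$.

\subsection{The three regimes}

{\it (i) The slow mode dominates: $c>c_*$.} In this case
$\Lambda>-\nu\lambda>-\Sigma_m$. Equation (\ref{gron}) gives
$\Omega\le Kp^{\Lambda/\lambda}$. Integrating eq.~(\ref{Yb}) then gives
$|Y|\le Kp^{\Lambda/\lambda-\delta}$ for some $0<\delta<1$.

Fix $R$ and consider $p\le R\sqrt\gamma$, allowing the constants to depend on
$R$. Equation (\ref{W}) gives $\partial D=-\gamma D+O(\Omega)$. Thus
$D=O(p^{\Lambda/\lambda}/\gamma)$ for $p\ge2p_0$, and
\begin{equation}
\partial W_1=(\Lambda-p^2/\gamma)W_1+O(p^{\Lambda/\lambda-1}),\qquad
g=W_1+O(p^{\Lambda/\lambda-\delta}).
\end{equation}
It follows that $g\,p^{-\Lambda/\lambda}e^{p^2/2\lambda\gamma}$ changes by
$O(p_1^{-\delta})$ on $p_1\le p\le R\sqrt\gamma$. Let first $\gamma\to\infty$
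and then $p_1\to\infty$, and use eq.~(\ref{gas}). For every $y>0$,
\begin{equation}
\gamma^{-\Lambda/2\lambda}\,g(y\sqrt\gamma)\longrightarrow
{\cal A}\,y^{\Lambda/\lambda}e^{-y^2/2\lambda}.
\end{equation}

The left side is bounded by $Ky^{\Lambda/\lambda}$ for $p\ge p_0$. Beyond a
fixed large value of $y$ one has $\chi/8\ge\Lambda+\Sigma_m$, and
eq.~(\ref{gron}) bounds it by $Ky^{-\Sigma_m/\lambda}$. The interval $p<p_0$
contributes $O(1)$ to $I$. Dominated convergence gives
\begin{equation}\label{I1}
\boxed{\;I\sim\tfrac12{\cal A}^2\,\Gamma(\theta)\,(\lambda\gamma)^\theta,\qquad
\theta=\nu+\frac\Lambda\lambda=\frac{6-7\eps+4c(3-2\eps)}{4(1-\eps)}\;}
\end{equation}
where $\sim$ means that the ratio tends to one. Here ${\cal A}\ne0$, since
$\beta_1-\beta_0=(3-2\eps)(1+c)/2\lambda$ and
$\beta_2-\beta_0=1+2w(1+c)/\lambda$ are positive. The same estimates hold at
$c=c_*$. There the interval $p_1<p<R\sqrt\gamma$ gives
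$I\sim\frac12{\cal A}^2\ln\gamma$, and the rest is bounded.

\medskip
{\it (ii) Noise at the horizon scale dominates: $-5/4<c<c_*$.} Now both
$-\Lambda$ and $\Sigma_m$ exceed $\nu\lambda$. Equation (\ref{gron}) supplies
an integrable majorant independent of $\gamma$, so
\begin{equation}\label{I2}
\boxed{\;I\longrightarrow\int_0^\infty g_\infty^2\,p^{2\nu-1}dp<\infty\;}
\end{equation}
For $\eps=0$ one has $\beta_1=3/2$, and Euler's integral for ${}_1F_2$ reads
\[
\omega g_\infty=\frac8{4+c}\,
\frac{\Gamma(3+\frac c2)}{\Gamma(-\frac{3c}2)\Gamma(3+2c)}
\int_0^1r^{-3c-2}(1-r^2)^{2+2c}\sin(\omega r)\,dr .
\]
The Plancherel identity turns eq.~(\ref{I2}) into a Beta integral:
\begin{equation}\label{I20}
I\longrightarrow\frac{48\sqrt3\,\pi}{(4+c)^2}
\left[\frac{\Gamma(3+\frac c2)}{\Gamma(-\frac{3c}2)\Gamma(3+2c)}\right]^2
\frac{\Gamma(-3c-\frac32)\,\Gamma(5+4c)}{\Gamma(c+\frac72)} .
\end{equation}
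At $c=-1$ this equals $8\sqrt3\,\pi$. The same number follows independently
from eq.~(\ref{cm1}), where $r\,m(r)$ concentrates into a unit mass at
$r=1/\sqrt3$.

\medskip
{\it (iii) Sound waves dominate: $c<-5/4$.} Here
$\Lambda<-\nu\lambda<-\Sigma_0$, and ${\cal B}\neq0$ because $\beta_0>0$. Also
$\Sigma-\Sigma_0\le K\chi/\gamma\le\chi/8$. Hence $\Lambda-\chi/8$ stays below
$-\Sigma$ by a fixed amount. Equations (\ref{gron}) and (\ref{Wb}) give, for
some $0<\delta<1$,
\begin{equation}
\Omega\le K{\cal Y},\qquad \|W\|\le Kp^{-\delta}{\cal Y},\qquad
{\cal Y}=p^{-\Sigma_0/\lambda}(1+x)^{5cw/4\lambda},
\end{equation}
where $\partial{\cal Y}=-\Sigma{\cal Y}$.

By eq.~(\ref{Yb}), $|Y|/{\cal Y}$ changes by $O(1/p_1)$ on $p\ge p_1$. Since
$Z(p_1)$ converges as $\gamma\to\infty$, this ratio tends to a constant when
first $\gamma\to\infty$ and then $p_1\to\infty$. The constant is not zero, by
eqs.~(\ref{gWY}) and (\ref{gas}). Equation (\ref{Y}) then gives
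$\partial\arg Y=\omega+O(1)$. Comparing the amplitudes of oscillation in
eqs.~(\ref{gWY}) and (\ref{gas}) identifies the constant as $|{\cal B}|/4w$.
Therefore
\begin{equation}
g={\cal Y}\left[|{\cal B}|\Big(\frac{1+x/16}{1+x}\Big)^{1/2}\cos\vartheta
+o(1)\right],\qquad\partial\vartheta=\omega+O(1),
\end{equation}
uniformly on $p\ge p_1$ in the same double limit.

Pass to the variable $x$ in eq.~(\ref{P}). On compact intervals of $x>0$, one
integration by parts replaces $\cos^2\vartheta$ by $1/2$. The bound
$|g|\le K{\cal Y}$ controls both ends. With
\begin{equation}
\tau=-(5+4c)\nu/3>0,\qquad \tau'=(5-c)\nu/3>0,
\end{equation}
one obtains
$I\sim\frac14{\cal B}^2(3\gamma^2/4)^\tau
\int_0^\infty x^{\tau-1}(1+x)^{-\tau-\tau'-1}(1+x/16)\,dx$. That is,
\begin{equation}\label{I3}
\boxed{\;I\sim{\cal B}^2\,\frac{15-4c}{64|c|}\,
\frac{\Gamma(\tau)\Gamma(\tau')}{\Gamma(\tau+\tau')}
\Big(\frac{3\gamma^2}4\Big)^{\tau}\;}
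\end{equation}
The same estimates hold at $c=-5/4$. There the interval $p_1<p<\gamma$ gives
$I\sim\frac12{\cal B}^2\ln\gamma$, and the rest is bounded.

\section{Final Remarks}

The amplitude and the index of the infrared metric spectrum, left free in
Ref.~\cite{bellini}, have been computed from the coupled equations of the
inflaton, the radiation and gravity. The results are the following.

1) Equations (\ref{P}), (\ref{main}) and (\ref{gn}) give the thermal spectrum
exactly for all parameters in the range (\ref{range}). No differential
equation remains to be integrated and nothing is fitted. For general $c$ the
answer is a series, with the power-law bound (\ref{rem}) on its remainder. For
$c=-1$ and $\eps=0$ it is the quadrature (\ref{cm1}).

2) In the de Sitter limit $I(\gamma,0,0)\sim\frac14\sqrt\pi\,\gamma^{3/2}$.
For $-1/2<c<4$, eq.~(\ref{I1}) then gives
\begin{equation}
G\sim\frac{\Gamma(3c+\frac32)}{\Gamma(\frac32)}
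\left[\frac{\Gamma(\frac52)\,\Gamma(2+\frac c2)}
{\Gamma(\frac52+\frac{3c}2)\,\Gamma(2+2c)}\right]^2\Big(\frac Q4\Big)^{3c}.
\end{equation}
For example, $G\sim105\pi^2Q^3/2^{21}$ for $\Upsilon\propto T$. The exponent
$3c$ and the first ratio of Gamma functions already appear in the estimate of
Graham and Moss \cite{gm}, made at horizon crossing for their reduced system.
The complete coefficient, the threshold $c_*$ and the dependence on $\eps$ are
new, to my knowledge.

3) For $-5/4<c<-1/2$ one has $G\propto Q^{-3/2}$, with an exponent independent
of $c$. This is the power fitted numerically at $c=-1$ in Ref.~\cite{gm}. For
$-4<c<-5/4$ one has $G\propto Q^{-13/2-4c}$. A friction that decreases with
temperature therefore never suppresses the spectrum faster than $Q^{-3/2}$,
and for $c<-13/8$ it enhances it.

4) The results are exact within linear theory, for a perfect fluid and the
classical noise (\ref{noise}). Vacuum fluctuations, and the second-order back
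reaction discussed in Ref.~\cite{bellini}, are not included. Viscosity damps
the radiation perturbations \cite{visc} and should matter most in regime
(iii), which is sourced at $k/a\sim\Upsilon$. For backgrounds other than
(\ref{bg}), the formulas with $\eps=0$ give the leading order in slow roll.
Finally, Sec.~IV gives only the leading terms at large $Q$. The approach to
them can be slow, as observed for $c=3$ in Ref.~\cite{mg}, so
eq.~(\ref{main}) should be used at moderate $Q$.

\end{document}
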